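\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sys}{{\mathcal S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{Mirror theory for sparse systems \\ of linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the solutions with distinct coordinates of a system of linear
equations in $p$ unknowns over a field with $N$ elements. We show that
every sparse nondegenerate system has at least $1-O(p^2/N^2)$ times the
average number of such solutions, and that this error term is best
possible. The equations may have more than two unknowns and arbitrary
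coefficients, and they may all lie in one connected component. This
extends Patarin's mirror theory, in the linear range of $p$, beyond
equations in two unknowns. As a consequence, sparse linear combinations
of the values of random permutations are pseudorandom up to a constant
multiple of $N$ queries.
\end{abstract}

\section{Introduction.}\label{sec:intro}

Many security proofs in symmetric cryptography rest on a counting
problem. One is given $m$ independent linear equations in $p$ unknowns
over a field with $N$ elements. The unknowns stand for values of a random
permutation, so only the solutions with distinct coordinates are wanted.
Averaged over the right-hand sides, their number is $(N)_p/N^m$, where
$(N)_p=N(N-1)\cdots(N-p+1)$. The problem is to show that an individual
system has almost that many, even when $p$ is a constant fraction of $N$.
Patarin \cite{Pa03, Pa10, Pa17} initiated the study of this question for
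affine systems and called it \emph{mirror theory}. Here are two of the
strongest known answers.

\begin{theorem}\label{th:CDNPS}(Cogliati, Dutta, Nandi, Patarin and Saha,
\cite{CDNPS})
Let $N=2^n$. Consider $m$ independent equations of the form
$x_a+x_b=\lambda_{ab}$ which do not force two unknowns to be equal.
Suppose that each connected component of the system has at most $\xi$
unknowns, where $n\xi^2+\xi\leq\sqrt N$ and $12p\xi^2\leq N$. Then there
are at least $(N)_p/N^m$ solutions with distinct coordinates.
\end{theorem}

\begin{theorem}\label{th:Eb}(Eberhard, \cite{Eb17})
Let $\lambda_1,\ldots,\lambda_N$ be elements of an abelian group of order
$N$, whose sum is the sum of all the elements of the group. Let $d$ be
the number of pairs $i<j$ with $\lambda_i=\lambda_j$. Then the system
$x_i+x_i'+x_i''=\lambda_i$ has $(e^{-d/N^2}+o(1))\,N!^3/N^{N-1}$ solutions
in which each of $x$, $x'$ and $x''$ has distinct coordinates.
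\end{theorem}

The case $\xi=2$ of Theorem \ref{th:CDNPS} was treated earlier in
\cite{CP20, DNS22}. Disjoint equations as in Theorem \ref{th:Eb} have
also been studied by Fourier analysis in \cite{Di24}.

\medskip

Much less is known when the equations have three or more unknowns and
share them with one another. The most general bounds we know are those of
Cogliati, Jha, Naccache, Nandi and Saha \cite{CJNNS}. They allow further
restrictions on the solutions, which we do not consider, and they yield
security up to $N^{3/4}$ or $N^{r/(r+1)}$ queries, where $r$ is the number
of unknowns in an equation. To our knowledge, the problem of reaching $p$
of order $N$ for general overlapping equations has remained open.

We solve it for all sparse systems. Sparse means that each equation has
boundedly many unknowns, each unknown occurs in boundedly many equations,
and each set of equations has proportionally many unknowns which occur in
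it only once. If such a system does not fix an unknown or force two
unknowns to be equal, we prove that it has at least
$$
\left(1-C\,\frac{p^2}{N^2}\right)\frac{(N)_p}{N^m}
$$
solutions with distinct coordinates, where $C$ depends only on the
sparsity (Theorem \ref{th:main}). There is no condition on the field, the
coefficients or the size of the components, and the unknowns may come from
any number of permutations. Our constant $C$ is very large, so we say
nothing about densities $p/N$ close to $1$.

In Section \ref{sec:systems} we give the definitions, and express our
count as a value of the characteristic polynomial of a hyperplane
arrangement. Section \ref{sec:tools} contains two tools from the theory of
cluster expansions. In Section \ref{sec:blocks} we treat systems with
small components. Section \ref{sec:sparse} is the heart of the paper.
There we let the size of the field be a complex variable, and show that
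the count for a sparse system is governed by its consequences in two
unknowns. The main theorem follows. Section \ref{sec:apps} discusses its
sharpness and an application.

\section{Linear systems and their arrangements.}\label{sec:systems}

Let $\FF$ be a field with $N$ elements, and let $V$ be a set of $p$
\emph{unknowns}. We fix a partition of $V$ into \emph{sorts} of sizes
$p_1,\ldots,p_t$, one for each permutation. An \emph{edge} is a pair $ab$
of different unknowns of the same sort, and $\Gamma$ is the set of edges.
The edge $ab$ \emph{collides} at $x\in\FF^V$ if $x_a=x_b$, and a set of
edges collides if all its members do. The point $x$ is \emph{proper} if no
edge collides. The proportion of proper points in $\FF^V$ is
$$
B=\prod_{s=1}^t\frac{(N)_{p_s}}{N^{p_s}}.
$$

A \emph{system} $\Sys$ is a finite set of equations
$\sum_a c_ax_a=\lambda$ over $\FF$. If $J$ is a set of equations or of
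edges, $V(J)$ denotes the set of unknowns occurring in it. An unknown is
\emph{private} in $J\subseteq\Sys$ if it occurs in exactly one equation of
$J$.

\begin{defin}\label{def:sparse}
Let $D\geq2$ be an integer. The system $\Sys$ is \emph{$D$-sparse} if
\begin{enumerate}
\item each equation has at most $D$ unknowns, and each unknown occurs in
at most $D$ equations;
\item each $J\subseteq\Sys$ has at least $|J|/D$ private unknowns.
\end{enumerate}
It is \emph{nondegenerate} if no coordinate $x_a$ is constant on its
solution set, and no edge collides on the whole solution set.
\end{defin}

Both properties pass to subsystems. The second condition makes the
left-hand sides linearly independent, so a sparse system of $m$ equations
has $N^{p-m}$ solutions.

That condition holds whenever each equation has an unknown of its own, as
in the connected system $y_i=x_i+x_{i+1}+\lambda_i$. In particular, a
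consistent system whose components have at most $D$ unknowns is $D$-sparse
after row reduction. The condition also holds if every equation has at
least three unknowns and the incidence graph of equations and unknowns is
a forest, since a forest has more leaves than vertices of degree at least
three.

\medskip

Let $L\subseteq\FF^V$ be a non-empty affine subspace. For
$G\subseteq\Gamma$, let $L[G]$ be the set of points of $L$ where $G$
collides. Put $M_L(G)=z^r$ if $L[G]$ has codimension $r$ in $L$, and
$M_L(G)=0$ if $L[G]$ is empty. This depends only on the projection of $L$
to the coordinates in $V(G)$. Define
\begin{equation}\label{eq:P}
P_L(z)=\sum_{G\subseteq\Gamma}(-1)^{|G|}M_L(G).
\end{equation}
By inclusion-exclusion, $P_L(1/N)$ is the proportion of proper points in
$L$. This is an instance of the finite field method of \cite{At96} and
\cite[Theorem 3.3]{Ar07}: $q^{\dim L}P_L(1/q)$ is the characteristic
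polynomial of the arrangement which the hyperplanes $x_a=x_b$ cut out on
$L$. We will need one estimate for complex $z$.

\begin{lemma}\label{le:dc}
For disjoint $T,X\subseteq\Gamma$ and all $z\in\mathbb{C}$,
$$
\Big|\sum_{G\subseteq X}(-1)^{|G|}M_L(T\cup G)\Big|
\leq|M_L(T)|\,(1+|z|)^{|X|}.
$$
\end{lemma}

\noindent\emph{Proof.} Call the sum $Q(T,X)$, and use induction on $|X|$.
For $e\in X$ we have $Q(T,X)=Q(T,X-e)-Q(T+e,X-e)$. If $L[T+e]=L[T]$, the
two terms cancel. Otherwise $M_L(T+e)$ is $0$ or $zM_L(T)$, and the
induction hypothesis applies. $\Box$

\section{Two tools.}\label{sec:tools}

Both lemmas in this section are standard. Sokal \cite{So01} used tools of
this kind to bound the zeros of chromatic polynomials. For zero-free
regions attached to sparse linear systems in a different counting problem,
see \cite{BR19}.

\subsection{Sums over trees.}

Let $U\subseteq V$ be partitioned into \emph{parts} $K_1,\ldots,K_k$. The
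edges inside $U$ form a multigraph on the set of parts, in which an edge
inside a part is a loop. A set $G$ of these edges is \emph{connecting} if
it connects all the parts, and a \emph{tree} if it is a spanning tree of
the multigraph. By the weighted form of Cayley's formula, there are at
most
\begin{equation}\label{eq:cayley}
|U|^{k-2}\,|K_1|\cdots|K_k|
\end{equation}
trees. Fix a linear order on $\Gamma$. For a tree $T$, let $X(T)$ be the
set of edges $e\notin T$ inside $U$ such that $e$ is the largest edge in
the cycle of $T+e$. In particular, $X(T)$ contains all the loops.

\begin{lemma}\label{le:tree}(Penrose, \cite{Pe67})
Each connecting set is uniquely of the form $T\cup G$, where $T$ is a tree
and $G\subseteq X(T)$.
\end{lemma}

\noindent\emph{Proof.} A connecting set has this form exactly when $T$ is
its minimum spanning tree. $\Box$

\subsection{Sums over disjoint sets.}

Let $w$ assign a complex weight to each subset of size at least $2$ of a
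finite set $A$. For $A'\subseteq A$, let $Z_{A'}(w)$ be the sum of
$\prod_jw(S_j)$ over all collections $\{S_j\}$ of disjoint such subsets of
$A'$, including the empty collection. Write $Z=Z_A$. Call $w$ \emph{small}
if
$$
\sum_{S\ni i}|w(S)|\,e^{|S|}\leq1\qquad\mbox{for all }i\in A.
$$

\begin{lemma}\label{le:polymer}(cf. Gruber and Kunz, \cite{GK71})
If $w$ and $w'$ are small, then $Z(w)$ and $Z(w')$ are non-zero, and
$$
\frac{Z(w)}{Z(w')}=\exp\Big(\sum_Sc(S)\,\big(w(S)-w'(S)\big)\Big),
$$
where $|c(S)|\leq e^{|S|}$. For real weights, $c(S)\geq e^{-|S|}$. If the
weights depend holomorphically on a parameter, so does $c(S)$.
\end{lemma}

\noindent\emph{Proof.} For small $w$ and $i\in A'$, we claim that
$Z_{A'}\neq0$ and $|Z_{A'}/Z_{A'-i}-1|\leq1/e$. Indeed,
$$
Z_{A'}=Z_{A'-i}+\sum_{i\in S\subseteq A'}w(S)\,Z_{A'-S},
$$
and $|Z_{A'-S}/Z_{A'-i}|\leq e^{|S|-1}$ by induction on $|A'|$. Hence
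$|Z_{A-S}/Z_A|$ lies between $e^{-|S|}$ and $e^{|S|}$, and this ratio is
positive for real weights. The weights $w_\theta=w'+\theta(w-w')$ are
small for $0\leq\theta\leq1$. Integrating the logarithmic derivative of
$Z(w_\theta)$ gives the formula, with
$c(S)=\int_0^1Z_{A-S}(w_\theta)/Z_A(w_\theta)\,d\theta$. $\Box$

\section{Systems with small components.}\label{sec:blocks}

When the components are small, linearity plays no role. The next theorem
applies to a uniformly random solution of any consistent nondegenerate
system, with the components as blocks.

\begin{theorem}\label{th:blocks}
There are absolute constants $c_0,C_0>0$ with the following property. Let
$V$ be partitioned into \emph{blocks} $K_i$ of size at most $\xi$. Let $x$
be a random point of $\FF^V$ whose restrictions to the blocks are mutually
independent. Suppose that each coordinate is uniform, and that each edge
collides with probability at most $1/N$. If $p\xi^2\leq c_0N$, then
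$$
\Pr[x\mbox{ is proper}]\geq B\exp(-C_0\,p^2\xi^3/N^2).
$$
\end{theorem}

As in \cite{Pa10, CDNPS}, the point is that two blocks which tend to meet
twice are less likely to meet at all, and this gain pays for the error
terms. We measure both the gain and the errors by traces of one matrix.

\medskip

\noindent\emph{Proof.} Let $\sigma=p\xi/N$, so that
$\sum_i|K_i|^2\leq\sigma N$ and $\sigma\xi\leq c_0$. We take
$c_0\leq1/100$. All implied constants below are absolute. Let $g_i$ be the
number of edges inside $K_i$, let $E_i$ be the event that none of them
collides, and let $d_i=\Pr[E_i]$. Then $1-d_i\leq g_i/N$ and
$\sum_ig_i/N\leq\sigma$; in particular $d_i\geq1/2$. For a set $S$ of
blocks, write $E_S=\bigcap_{i\in S}E_i$ and $d_S=\prod_{i\in S}d_i$.

\medskip

\noindent\emph{The expansion.} A \emph{tree on $S$} is a tree whose parts
are the blocks in $S$. Let $y_T$ be the probability that the tree $T$
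collides and no edge of $X(T)$ does. Expand $\Pr[x\mbox{ is proper}]$ by
inclusion-exclusion, and group the sets of edges by the components which
they form on the set of blocks. Independence and Lemma \ref{le:tree} give
\begin{equation}\label{eq:blockexp}
\Pr[x\mbox{ is proper}]=Z(w)\prod_id_i,\qquad
w(S)=\frac{(-1)^{|S|-1}}{d_S}\sum_{T\,\mathrm{on}\,S}y_T.
\end{equation}

If a block is attached to the others by a single edge, then that edge
collides with probability $1/N$, conditionally on all the other blocks.
Removing leaves one at a time, we see that a tree $T$ collides with
probability $N^{-|T|}$, even conditionally on any one block.

Call $T$ \emph{good} if no edge of $X(T)$ has its ends joined by a path in
$T$, where $T$ is now viewed as a graph on the unknowns. If $T$ is not
good, then $y_T=0$. We will compare $w$ with
$$
w_0(S)=(-1/N)^{|S|-1}\cdot\#\{\mbox{good trees on }S\},
$$
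which does not depend on the distribution of $x$.

Let $\tau_i$ be the sum of $(6/N)^{|T|}$ over all trees $T$ on all sets
$S\ni i$, including $S=\{i\}$. Then
\begin{equation}\label{eq:tau}
\tau_i\leq e^{12\sigma}\leq2.
\end{equation}
Indeed, if this holds for every root when the sum is restricted to trees
of height at most $h$, then the trees of height at most $h+1$ contribute
at most $\prod_j(1+12|K_i||K_j|/N)\leq e^{12\sigma}$. Since $2e<6$ and
$6(e^{12\sigma}-1)\leq1$, both $w$ and $w_0$ are small.

\medskip

\noindent\emph{The matrix.} Let $\hat x_a$ be the pair formed by the sort
of $a$ and the value $x_a$. Define symmetric matrices indexed by such
pairs by
$$
R_i(\alpha,\beta)=\sum_{a,b\in K_i,\ a\neq b}
\Pr[E_i,\ \hat x_a=\alpha,\ \hat x_b=\beta],\qquad R=\sum_iR_i.
$$
The matrix $R$ is non-negative and its row sums are at most $\sigma$. Its
eigenvalues therefore lie in $[-\sigma,\sigma]$, and
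\begin{equation}\label{eq:trace}
\tr R^r\leq\sigma^{r-2}\,\tr R^2\qquad(r\geq2).
\end{equation}
On the event $E_i$ the $\hat x_a$ with $a\in K_i$ are distinct. So the
entries of $R_i$ are at most $|K_i|/N$, while their sum is at most
$|K_i|^2$. It follows that $\sum_i\tr R_i^2\leq\sigma\xi$. Thus
\begin{equation}\label{eq:theta}
\tr R^2\leq2\Theta+\sigma\xi,\qquad\mbox{where }
\Theta=\sum_{i<j}\tr(R_iR_j)\geq0.
\end{equation}

\medskip

\noindent\emph{The errors.} Let $\Delta(S)=e^{|S|}|w(S)-w_0(S)|$. We claim
that
\begin{equation}\label{eq:errors}
\sum_{|S|\geq2}\Delta(S)=O(\sigma^2+\tr R^2),\qquad
\sum_{|S|\geq3}\Delta(S)=O(\sigma^2+\sigma\,\tr R^2).
\end{equation}
For a good tree $T$ on $S$, the union bound gives
$$
\big|y_T-d_SN^{-|T|}\big|\leq N^{-|T|}\sum_{i\in S}(1-d_i)
+\sum_{e}\Pr[E_S,\ T+e\mbox{ collides}],
$$
where $e$ runs over the edges of $X(T)$ which are not loops. It is enough
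to multiply the right-hand side by $6^{|S|}$ and sum over $S$ and $T$. The
first term contributes at most $\sum_i(1-d_i)\cdot6(\tau_i-1)=O(\sigma^2)$.

In the second term, $T+e$ consists of a cycle through $\ell\geq2$ blocks,
with a tree hanging from each of them. Starting after $e$, suppose that
the cycle enters its $j$-th block at $a_j$ and leaves it at $b_j$. The
pair $(T,e)$ is determined by the sequence of pairs $(a_j,b_j)$ and by the
hanging trees. Say that the cycle \emph{turns} at $j$ if $a_j\neq b_j$,
and let $r$ be the number of turns. Since $T$ is good, $r\neq0$. If $r=1$
and the cycle collides, then $a_jb_j$ is a colliding edge inside a block,
which $E_S$ forbids. So we may assume that $r\geq2$.

Keep the events $E_i$ only for the blocks where the cycle turns. Every
other block of $S$ then contributes a factor $1/N$ to the probability. A
position without a turn can be filled in at most $p$ ways. The sum over
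the pairs $(a_j,b_j)$ at the turns of the remaining probability is at most
$\tr R^r$. By (\ref{eq:trace}), the cycles of length $\ell$ have total
probability at most
$$
\sum_{r=2}^{\ell}\binom{\ell}{r}\Big(\frac pN\Big)^{\ell-r}\tr R^r
\leq2^\ell\sigma^{\ell-2}\,\tr R^2.
$$
The blocks of the cycle carry a further factor $6^\ell$. By
(\ref{eq:tau}), the hanging trees contribute at most $e^{12\sigma\ell}$.
When $\ell=2$ and $|S|\geq3$, some hanging tree is non-trivial, and this
last factor improves to $e^{24\sigma}-1=O(\sigma)$. Summing the geometric
series in $\ell$ proves (\ref{eq:errors}).

\medskip

\noindent\emph{The gain.} Let $S=\{i,j\}$, and let $Y$ be the number of
colliding edges between $K_i$ and $K_j$. Every tree on $S$ is good, so
$w_0(S)=-\EE Y$. Also $d_Sw(S)=-\Pr[E_S,\,Y\geq1]$. On the event $E_S$ we
have $Y\leq\xi$, and hence $Y-\mathbf{1}_{Y\geq1}\geq Y(Y-1)/\xi$.
Moreover $\EE[\mathbf{1}_{E_S}Y(Y-1)]=\tr(R_iR_j)$. Therefore
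$$
d_S\big(w(S)-w_0(S)\big)\geq\frac{\tr(R_iR_j)}{\xi}
-(1-d_S)\frac{|K_i||K_j|}{N}.
$$
The subtracted terms add up to at most $\sigma^2$ over all pairs. Combine
this with Lemma \ref{le:polymer}, (\ref{eq:theta}) and (\ref{eq:errors}).
We get
$$
\log\frac{Z(w)}{Z(w_0)}\geq\frac{\Theta}{e^2\xi}-O(\sigma\Theta)
-O(\sigma^2\xi).
$$
Since $\sigma\xi\leq c_0$, the first term outweighs the second if $c_0$ is
small enough. Hence
\begin{equation}\label{eq:ww0}
\log\big(Z(w)/Z(w_0)\big)\geq-O(\sigma^2\xi).
\end{equation}

\medskip

\noindent\emph{Independent coordinates.} A uniform point of $\FF^V$
satisfies our hypotheses with the same blocks. Mark the corresponding
objects with a star, so that $B=Z(w^*)\prod_id_i^*$. The entries of $R^*$
are at most $\sigma/N$ and their sum is at most $\sigma N$, so
$\tr(R^*)^2\leq\sigma^2$. By Lemma \ref{le:polymer} and the first half of
(\ref{eq:errors}), $\log(Z(w^*)/Z(w_0))=O(\sigma^2)$. Finally
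$d_i^*\leq e^{-g_i/N}$ and $d_i\geq1-g_i/N$, so
$\sum_i\log(d_i/d_i^*)\geq-\sum_i(g_i/N)^2\geq-\sigma^2$. Together with
(\ref{eq:blockexp}) and (\ref{eq:ww0}), this proves the theorem, because
$\sigma^2\xi=p^2\xi^3/N^2$. $\Box$

\section{Sparse systems.}\label{sec:sparse}

In this section $\Sys$ is a nondegenerate $D$-sparse system, and $L$ is
its solution set.

\subsection{Distant unknowns.}

Two unknowns are \emph{adjacent} if they occur in a common equation, and
\emph{distance} refers to this graph. Its degrees are less than $D^2$, so
at most $\kappa=D^{8D+4}$ unknowns lie within distance $4D+2$ of a given
one. Linear forms are \emph{independent on $L$} if no non-trivial linear
combination of them is constant on $L$. We use the word \emph{rank} in the
same sense.

\begin{lemma}\label{le:far}
Let $A_1,A_2,\ldots$ be sets of one or two unknowns, at distance greater
than $4D+2$ from one another. Let $\ell_i$ be a linear form in the
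unknowns of $A_i$ which is not constant on $L$. Then the $\ell_i$ are
independent on $L$.
\end{lemma}

\noindent\emph{Proof.} Suppose that $\sum_ic_i\ell_i$ is constant on $L$.
Then it is a combination, with non-zero coefficients, of the left-hand
sides of some set of equations. Split this set into connected components,
and let $J$ be one of them. The private unknowns of $J$ survive in the
combination, so they lie in $\bigcup_iA_i$.

Suppose that $V(J)$ meets exactly $s\geq2$ of the sets $A_i$. Then $J$ has
at most $2s$ private unknowns, so $|J|\leq2Ds$. On the other hand, from
each of these $A_i$ take a shortest chain of equations of $J$ leading to
another one, and keep its first $2D+1$ equations. Their unknowns lie
within distance $2D+1$ of $A_i$. So the equations kept for different $i$
are different, and $|J|\geq(2D+1)s$, a contradiction.

Thus each component meets at most one $A_i$. Each $c_i\ell_i$ is then
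itself a combination of left-hand sides. It is constant on $L$, and so
$c_i=0$. $\Box$

\begin{lemma}\label{le:rank}
Let $G\subseteq\Gamma$, and suppose that none of the forms $x_a-x_b$ with
$ab\in G$ is constant on $L$. Then these forms have rank at least
$|V(G)|/(3\kappa^2)$ on $L$.
\end{lemma}

\noindent\emph{Proof.} Let $r$ be their rank, and take a maximal matching
in $G$, with $\mu$ edges. We can greedily choose at least $\mu/(2\kappa)$
of its edges at distance greater than $4D+2$ from one another. So
$\mu\leq2\kappa r$ by Lemma \ref{le:far}. In the same way, the coordinates
$x_a$ with $a\in V(G)$ have rank at least $|V(G)|/\kappa$. By maximality,
these coordinates lie in the span of the forms of $G$ and of one
coordinate from each edge of the matching. Hence
$|V(G)|/\kappa\leq r+\mu\leq3\kappa r$. $\Box$

\subsection{Reduction to equations in two unknowns.}

\begin{defin}
The \emph{shadow} $L^\flat\supseteq L$ is the solution set of all the
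equations in at most two unknowns which hold on $L$.
\end{defin}

Write $a\sim b$ if an equation $x_b=\alpha x_a+\beta$ holds on $L$. No
coordinate is constant, so this is an equivalence relation. By Lemma
\ref{le:far}, its classes have at most $\kappa$ elements. The projection
of $L$ to a class is a line, and $L^\flat$ is the product of these lines.
We note two consequences. If $L$ is a product with respect to a partition
of $V$, then $L^\flat$ is the product of the shadows of the factors. Also,
the projection of $L^\flat$ to a set of coordinates is determined by the
projection of $L$ to that set.

\begin{theorem}\label{th:shadow}
For every $D$ there is an $\varepsilon>0$ such that, for every
nondegenerate $D$-sparse system, $P_L$ and $P_{L^\flat}$ have no zeros in
the disc $|z|<\varepsilon/p$. In this disc,
$$
P_L(z)=P_{L^\flat}(z)\,\exp\Big(\sum_{j\geq1}f_jz^j\Big),
$$
where the $f_j$ are real, $|f_j|\leq(p/\varepsilon)^j$, and $f_1\geq0$.
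\end{theorem}

The logarithm of either polynomial can be of order $p$ on this disc. The
theorem says that the logarithm of their ratio is only of order $1$.

\medskip

\noindent\emph{Proof.} For $I\subseteq\Sys$, let $L_I\subseteq\FF^V$ be
the solution set of $I$. For $J\subseteq\Sys$ and $G\subseteq\Gamma$, put
$$
\omega(J,G)=(-1)^{|G|}\sum_{I\subseteq J}(-1)^{|J-I|}M_{L_I}(G).
$$
By (\ref{eq:P}) and M\"obius inversion, $P_L=\sum_{J,G}\omega(J,G)$.
Regard $J\cup G$ as a hypergraph on $V(J)\cup V(G)$. Then $\omega$ is
multiplicative over its connected components.

A \emph{frame} is a pair $(U,J)$ with $J\subseteq\Sys$,
$V(J)\subseteq U\subseteq V$ and $|U|\geq2$. Its parts are the connected
components which $J$ forms on $U$, including isolated unknowns. We have
shown that $P_L=Z(w)$, where the ground set is now $V$, and
$$
w(U)=\sum_{J:\ V(J)\subseteq U}W(U,J),\qquad
W(U,J)=\sum_{G\ \mathrm{connecting}}\omega(J,G).
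$$
Define $\omega^\flat$, $W^\flat$ and $w^\flat$ in the same way, with
$(L_I)^\flat$ in place of $L_I$. Then $P_{L^\flat}=Z(w^\flat)$.

Fix a frame with $|U|=u$ and $k$ parts, and let
$\delta=1/(3\kappa^2D^2)$. We prove four facts about the polynomials
$W=W(U,J)$ and $W^\flat=W^\flat(U,J)$.

\medskip

\noindent(a) \emph{Both are divisible by $z^{k-1}$.} Let $I\subseteq J$.
The spaces $L_I$ and $(L_I)^\flat$ are products over the parts and the
unknowns outside $U$. If a linear form is constant on such a product, so
is its portion in each part. Now take a non-trivial combination of the
forms $x_a-x_b$ of a tree $T$. The edges which it uses form a forest on
the parts. Its portion at a leaf of that forest is a non-zero multiple of
a coordinate, which is not constant. So the forms of $T$ are independent
on both spaces, and
$$
M_{L_I}(T)=M_{(L_I)^\flat}(T)=z^{k-1}.
$$
Every connecting set contains a tree, and (a) follows.

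\medskip

\noindent(b) \emph{Their difference is divisible by $z^k$.} Let
$I\subseteq J$, let $G$ be connecting, and choose a tree $T\subseteq G$.
We have $M_{L_I}(G)=z^{k-1}$ exactly when, for each $ab\in G-T$, the form
$x_a-x_b$ agrees on $L_I$ with a linear combination of the forms of $T$.
The same criterion applies to $(L_I)^\flat$. So it suffices to show that
such an identity holds on $L_I$ if and only if it holds on $(L_I)^\flat$.

One direction is clear, as $L_I\subseteq(L_I)^\flat$. For the other, write
the identity as $\ell_1+\cdots+\ell_k=0$, where $\ell_i$ is the portion in
the $i$-th part. Each $\ell_i$ is constant on $L_I$. As in (a), the edges
used by the identity form a subgraph of $T+ab$ with no vertex of degree
$1$. This subgraph must be the unique cycle of $T+ab$, possibly a loop.
Hence each $\ell_i$ involves at most two unknowns, and so it takes the
same constant value on $(L_I)^\flat$. This proves (b).

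\medskip

\noindent(c) \emph{Both are divisible by $z^{\lceil\delta u\rceil}$.}
Suppose that $a$ is private in $J$, occurring in the equation $\phi$, and
that $a\notin V(G)$. For $I\subseteq J-\phi$, the coordinate $x_a$ is free
in $L_I$, and $\phi$ merely determines it. So $L_I$ and $L_{I+\phi}$ have
the same projection to $V(G)$, and so do their shadows. The terms of
$\omega(J,G)$ then cancel in pairs, as do those of $\omega^\flat(J,G)$.

We may therefore restrict both sums to those connecting $G$ for which
$V(G)$ contains all the private unknowns of $J$. Such a $V(G)$ also
contains $U-V(J)$. Since $|V(J)|\leq D|J|$, and $J$ has at least $|J|/D$
private unknowns, we get $|V(G)|\geq u/D^2$.

Let $I\subseteq J$. If the form of some edge of $G$ is constant on $L_I$,
the constant is non-zero by nondegeneracy, and
$M_{L_I}(G)=M_{(L_I)^\flat}(G)=0$. Otherwise we apply Lemma \ref{le:rank}
to the system $I$. The forms of $G$ have rank at least $\delta u$ on
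$L_I$, and hence also on the larger space $(L_I)^\flat$. This proves (c).

\medskip

\noindent(d) \emph{Both have modulus at most $7^u$ for $|z|\leq1/u$.} By
Lemma \ref{le:tree},
$$
W=\sum_{I\subseteq J}\ \sum_{T}\ \pm\sum_{G\subseteq X(T)}
(-1)^{|G|}M_{L_I}(T\cup G).
$$
The equations of $J$ are independent, so there are at most $2^u$ sets $I$.
By (\ref{eq:cayley}) there are at most $2^uu^{k-1}$ trees. By Lemma
\ref{le:dc}, the inner sum has modulus at most
$u^{1-k}(1+1/u)^{u^2/2}\leq u^{1-k}e^{u/2}$. As $4\sqrt e<7$, this gives
the bound for $W$. The same argument applies to $W^\flat$.

\medskip

Now let $|z|\leq\varepsilon/p$, with $\varepsilon<1$. By the Schwarz
lemma, a polynomial which satisfies (d) and is divisible by $z^r$ has
modulus at most $7^u(\varepsilon u/p)^r$ there. Since $u\leq p$, the four
facts give
\begin{equation}\label{eq:schwarz}
|W|,\ |W^\flat|\leq7^u\varepsilon^{\delta u}\Big(\frac up\Big)^{k-1},
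\qquad
|W-W^\flat|\leq2\cdot7^u\varepsilon^{\delta u}\Big(\frac up\Big)^{k}.
\end{equation}

Next we count frames. A connected set of $s$ unknowns containing a given
one can be chosen in at most $D^{4s}$ ways, by walking around a spanning
tree. The equations of $J$ inside it can be chosen in at most $2^{Ds}$
ways. Put $\Lambda=2^DD^4$. There are fewer than $2^u$ compositions of
$u$, so at most $(2\Lambda)^up^k/k!$ frames have $u$ unknowns and $k$
parts. At most $(2\Lambda)^up^{k-1}/(k-1)!$ of them contain a given
unknown $a$.

Choose $\varepsilon$ so that $14e^2\Lambda\,\varepsilon^\delta=1/2$. The
powers of $p$ in these counts cancel those in (\ref{eq:schwarz}), and
$\sum_ju^j/j!=e^u$. Therefore
$$
\sum_{U\ni a}|w(U)|\,e^{|U|}\leq\sum_{u\geq2}2^{-u}=\frac12,
\qquad
\sum_U|w(U)-w^\flat(U)|\,e^{|U|}\leq1,
$$
and the first bound also holds for $w^\flat$. By Lemma \ref{le:polymer},
neither $P_L$ nor $P_{L^\flat}$ vanishes in the disc, and
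$P_L=P_{L^\flat}\,e^f$, where $f$ is holomorphic, real on the real axis,
and bounded by $1$. By (b), $f(0)=0$. Cauchy's estimate gives
$|f_j|\leq(p/\varepsilon)^j$.

It remains to find the sign of $f_1=P_L'(0)-P_{L^\flat}'(0)$. By
(\ref{eq:P}), $-P_L'(0)$ is the number of different hyperplanes of $L$ cut
out by single edges, and likewise for $L^\flat$. An edge cuts out a
hyperplane of $L$ if and only if it cuts out one of $L^\flat$. Two edges
which cut out the same hyperplane of $L^\flat$ also do so on $L$. Hence
$f_1\geq0$. $\Box$

\subsection{The mirror bound.}

\begin{theorem}\label{th:main}
For every $D$ there is a constant $C$ with the following property. Over
any finite field, with $N$ elements, every nondegenerate $D$-sparse system
of $m$ equations in $p=p_1+\cdots+p_t$ unknowns has at least
$$
\left(1-C\,\frac{p^2}{N^2}\right)\frac{(N)_{p_1}\cdots(N)_{p_t}}{N^m}
$$
proper solutions.
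\end{theorem}

\noindent\emph{Proof.} If $C$ is large enough, the statement is trivial
unless $p\leq\varepsilon N/2$ and $p\kappa^2\leq c_0N$, so we assume these
inequalities. Theorem \ref{th:blocks} applies to a uniform point of
$L^\flat$, with the classes of $\sim$ as blocks. It gives
$$
P_{L^\flat}(1/N)\geq B\exp(-C_0\kappa^3p^2/N^2).
$$
In Theorem \ref{th:shadow} we have
$\sum_{j\geq1}f_jN^{-j}\geq-2p^2/(\varepsilon N)^2$. Hence
$$
P_L(1/N)\geq B\exp\big(-(C_0\kappa^3+2\varepsilon^{-2})\,p^2/N^2\big).
$$
The number of proper solutions is $N^{p-m}P_L(1/N)$, and the theorem
follows. $\Box$

\section{Special cases and applications.}\label{sec:apps}

\subsection{An asymptotic formula.}

If no non-trivial equation in two unknowns follows from the system, then
$L^\flat=\FF^V$ and $P_{L^\flat}(1/N)=B$. Theorem \ref{th:shadow} then
bounds the count from both sides.

\begin{corollary}\label{co:two}
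Suppose that a $D$-sparse system implies no non-trivial equation in at
most two unknowns, and that $p\leq\varepsilon N/2$. Then its number of
proper solutions is
$$
\frac{(N)_{p_1}\cdots(N)_{p_t}}{N^m}\,
\exp\left(\frac{f_1}N+O_D\Big(\frac{p^2}{N^2}\Big)\right).
$$
Here $f_1=O_D(p)$ is the number of edges minus the number of different
hyperplanes which they cut out on the solution set.
\end{corollary}

\subsection{Two examples.}

The error term in Theorem \ref{th:main} has the right order. Take the $m$
equations $x_i+x_i'+x_i''=0$, with the three sorts $x$, $x'$ and $x''$.
Any two edges have rank $2$ on $L$. The larger sets of rank $2$ are the
triangles inside one sort, which also have rank $2$ on $\FF^V$, and the
triples $\{x_ix_j,\ x_i'x_j',\ x_i''x_j''\}$, which do not. By
(\ref{eq:P}), $f_1=0$ and $f_2=-\binom m2$. For $3m\leq\varepsilon N/2$,
the number of proper solutions is therefore
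$$
\frac{(N)_m^{\,3}}{N^m}\,
\exp\left(-\binom m2\frac1{N^2}+O\Big(\frac{m^3}{N^3}\Big)\right).
$$
The main term of the exponent agrees with Theorem \ref{th:Eb}.

The second condition of Definition \ref{def:sparse} cannot be omitted. Let
$N$ be a square, and write $\FF=A\oplus A'$ as a sum of additive subgroups
of order $\sqrt N$. List their elements as $\alpha_1,\alpha_2,\ldots$ and
$\alpha_1',\alpha_2',\ldots$. Using one sort, impose
$$
x_{i+1}-x_i=\alpha_{i+1}-\alpha_i,\qquad
x'_{i+1}-x'_i=\alpha'_{i+1}-\alpha'_i\qquad(1\leq i<\sqrt N).
$$
This system is nondegenerate, satisfies the first condition with $D=2$,
and has only $2\sqrt N$ unknowns. It has no proper solution, because every
coset of $A$ meets every coset of $A'$.

\subsection{Pseudorandom functions.}

Take one unknown $x_{s,\alpha}$ of sort $s$ for each $1\leq s\leq t$ and
$\alpha\in\FF$. Let $(\ell_i)$ be a family of linear forms in these
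unknowns which satisfies conditions 1 and 2 of Definition
\ref{def:sparse}. Given independent uniformly random permutations
$\pi_1,\ldots,\pi_t$ of $\FF$, let $\Phi(i)$ be the value of $\ell_i$ at
the point $x_{s,\alpha}=\pi_s(\alpha)$.

\begin{theorem}
Suppose that the span of the $\ell_i$ contains no coordinate $x_a$, and no
form $x_a-x_b$ with $ab\in\Gamma$. Then an algorithm making $q$ adaptive
queries distinguishes $\Phi$ from a uniformly random function with
advantage at most $CD^2q^2/N^2$.
\end{theorem}

\noindent\emph{Proof.} We use Patarin's coefficient $H$ argument
\cite{Pa10}. We may assume that the algorithm is deterministic and makes
$q$ different queries. For a uniformly random function, each possible
transcript has probability $N^{-q}$. A transcript is a nondegenerate
$D$-sparse system of $q$ equations, involving $p\leq Dq$ unknowns. Its
probability for $\Phi$ is its number of proper solutions divided by
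$\prod_s(N)_{p_s}$. By Theorem \ref{th:main}, this is at least
$(1-CD^2q^2/N^2)N^{-q}$. So the two distributions on transcripts are at
total variation distance at most $CD^2q^2/N^2$. $\Box$

\medskip

For example, let $\varphi$ be any permutation of $\FF$ with no cycle of
length $1$ or $2$. The theorem applies, with $D=3$, to
$\Phi(\alpha)=\pi_1(\alpha)+\pi_2(\alpha)+\pi_2(\varphi(\alpha))$. When
$\varphi$ has a long cycle, the algorithm can place all of its queries in
one connected component, so no bound in terms of the size of the
components would give this result.

\end{document}
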